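\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,enumitem,mdframed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Psp}{P_{\mathrm{sp}}}
\newcommand{\Qsp}{Q_{\mathrm{sp}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}

\title{Noisy Binary Search up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary search among $n$ sorted elements when each comparison is wrong independently with a fixed probability $p<\frac12$. We determine the worst-case number of queries needed for failure probability $\delta$ up to an additive constant that depends only on $p$. The result holds for all $n$ and all $\exp(-2^{n/2})\le\delta\le\frac13$.

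The answer changes form at an explicit threshold $\delta_*=n^{-c(p)}$. If $\delta$ is polynomially larger than $\delta_*$, then comparisons attain the sphere-packing bound, and so lose only $O(1)$ queries against arbitrary yes/no questions. If $\delta$ is polynomially smaller, then the complexity is
$\bigl(\rho\ln n+\ln\delta^{-1}+\frac43\ln\ln\delta^{-1}\bigr)/\ln\lambda^{-1}+O(1)$
for explicit $\rho$ and $\lambda$ depending on $p$. The coefficient $\frac43$ is the same at every noise level. We also resolve the transition between the two ranges. The algorithm is deterministic, and the lower bound holds for randomized algorithms.
\end{abstract}

\textbf{Keywords:} Noisy Binary Search, Query Complexity, Exact Asymptotics, Feedback Coding

\section{Introduction}

\subsection{Problem statement}

An unknown \emph{target} lies in $\{1,\dots,n\}$, where $n\ge2$. A \emph{query at the cut $c$} asks whether the target is at most $c$. Each answer is flipped independently with a known probability $0<p<\frac12$, and queries may depend on earlier answers. The cuts $0$ and $n$ are allowed. They carry no information and we call them \emph{trivial}.

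Let $P(n,N)$ be the least failure probability that an algorithm making at most $N$ queries can guarantee for every target. The \emph{worst-case query complexity} is
\[
Q(n,\delta)=\min\{N: P(n,N)\le\delta\}.
\]
All logarithms are natural. Write $q=1-p$ and $I(u)=\ln2+u\ln u+(1-u)\ln(1-u)$. Dereniowski, \L{}ukasiewicz and Uzna\'nski~\cite{DLU} proved that
\begin{equation}\label{eq:dlu}
Q(n,\delta)\le\frac{\ln n+O(\sqrt{\ln n\ln\delta^{-1}})+O(\ln\delta^{-1})}{I(p)} .
\end{equation}
They point out that they know of no lower bound for the lower-order terms that depend on $n$. When $\delta$ is polynomially small, \eqref{eq:dlu} does not identify the leading constant either. We determine every term of $Q(n,\delta)$ except the constant one.

\subsection{Overview of our results}

The natural benchmark is the sphere-packing bound. For a fixed deterministic algorithm and target, the $2^N$ error patterns are in bijection with the $2^N$ answer sequences. Each answer sequence leads to one output, so on average a target is found under $2^N/n$ patterns. Let $\Psp(n,N)$ be one minus the probability of the $2^N/n$ most likely error patterns, the last one counted fractionally. Let $\Qsp(n,\delta)=\min\{N:\Psp(n,N)\le\delta\}$. Then $P\ge\Psp$ and $Q\ge\Qsp$, even for randomized algorithms that ask arbitrary yes/no questions.

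To state the results, put
\[
\sigma_u=\ln\frac{1-u}{u},\qquad \kappa_u=\frac{\ln(2-2u)}{\sigma_u}=u+\frac{I(u)}{\sigma_u},\qquad \lambda=p^{1/3}q^{2/3}+p^{2/3}q^{1/3}.
\]
On $(0,\frac12)$ the function $\kappa_u$ has a positive derivative and tends to $\frac12$. Since $2\sqrt{pq}<\lambda<1$, there is a unique $r\in(p,\frac12)$ with $\sigma_p(\kappa_r-\kappa_p)=\ln\lambda^{-1}$. With $\KL$ denoting relative entropy, define
\[
\rho=\frac{\sigma_p}{\sigma_r}-1,\qquad N_*=\frac{\ln n}{I(r)},\qquad \delta_*=e^{-N_*\KL(r\|p)}=n^{\rho}\lambda^{N_*}.
\]
For example, $p=0.1$ gives $\rho\approx8.2$ and $\delta_*\approx n^{-54}$.

\begin{theorem}\label{thm:Q}
Fix $0<p<\frac12$. Let $\exp(-2^{n/2})\le\delta\le\frac13$ and $\Delta=\ln(\delta_*/\delta)$. Then
\[
Q(n,\delta)=
\begin{cases}
\displaystyle \Qsp(n,\delta)+\frac{\rho+7/3}{\ln\lambda^{-1}}\,\ln\frac{\ln n}{|\Delta|+\sqrt{\ln n}}+O(1)&\text{if }\delta\ge\delta_*,\\[3ex]
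\displaystyle \frac{\rho\ln n+\ln\delta^{-1}+\frac43\ln\bigl(|\Delta|+\sqrt{\ln n}\bigr)}{\ln\lambda^{-1}}+O(1)&\text{if }\delta\le\delta_*,
\end{cases}
\]
where the $O(1)$ terms are bounded by a function of $p$ alone.
\end{theorem}

Behind this theorem is a determination of the failure probability up to a constant factor. We write $\asymp$ for equality up to factors depending only on $p$.

\begin{theorem}\label{thm:P}
Fix $0<p<\frac12$. For all $N\le2^n$,
\[
P(n,N)\asymp
\begin{cases}
\Psp(n,N)\,w^{\rho+7/3},&\text{where } w=N_*/(N_*-N+\sqrt{N_*}),\quad\text{if }N\le N_*,\\[1ex]
n^{\rho}\lambda^N w^{4/3},&\text{where } w=N-N_*+\sqrt{N_*},\quad\text{if }N\ge N_*.
\end{cases}
\]
\end{theorem}

In both theorems the upper bound is attained by a deterministic algorithm. The lower bound holds for randomized algorithms and a uniformly random target.

\begin{corollary}\label{cor:fixed}
Fix $p$ and $0<\delta\le\frac13$, and let $z_\delta$ be the $(1-\delta)$-quantile of the standard normal law. Then
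\[
Q(n,\delta)=\frac1{I(p)}\left(\ln n+z_\delta\,\sigma_p\sqrt{\frac{pq\ln n}{I(p)}}-\frac12\ln\ln n\right)+O(1).
\]
\end{corollary}

Table~\ref{tab:res} lists the main cases. Unlike the constants in \eqref{eq:dlu}, ours depend on $p$, and we do not track that dependence. We count queries only and make no claim about running time.

\begin{table}[htb]
\caption{Worst-case query complexity up to $O(1)$, for any fixed $\varepsilon>0$.}
\label{tab:res}
\centering
\begin{tabular}{ll}
\toprule
\emph{Failure probability}&\emph{Number of queries}\\
\midrule
$\delta$ fixed&$\bigl(\ln n+z_\delta\sigma_p\sqrt{pq\ln n/I(p)}-\frac12\ln\ln n\bigr)/I(p)$\\[.5ex]
$\delta\ge\delta_*n^{\varepsilon}$&$\Qsp(n,\delta)$\\[.5ex]
$\delta=\delta_*$&$\bigl(\rho\ln n+\ln\delta^{-1}+\frac23\ln\ln\delta^{-1}\bigr)/\ln\lambda^{-1}$\\[.5ex]
$\delta\le\delta_*n^{-\varepsilon}$&$\bigl(\rho\ln n+\ln\delta^{-1}+\frac43\ln\ln\delta^{-1}\bigr)/\ln\lambda^{-1}$\\
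\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with previous works}

\subsubsection{Upper bounds for noisy binary search}
\begin{itemize}
\item Burnashev and Zigangirov~\cite{BZ} analyzed a discrete version of Horstein's rule~\cite{Horstein}, which queries the median of the posterior. Their failure probability decays exponentially in $N$.
\item Feige, Raghavan, Peleg and Upfal~\cite{FRPU} obtained the order $\Theta(\ln(n/\delta))$ for fixed $p$, using a walk with backtracking on a search tree.
\item The closest work is~\cite{DLU}, with the bound \eqref{eq:dlu}. Gretta and Price~\cite{GP} reach the same leading term in the more general model of Karp and Kleinberg~\cite{KK}. Both bounds are optimal up to a factor $1+o(1)$ when $\delta=n^{-o(1)}$. Corollary~\ref{cor:fixed} shows that for fixed $\delta$ the square-root term in \eqref{eq:dlu} is necessary.
\end{itemize}

\subsubsection{Lower bounds and feedback codes}
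Searching with arbitrary yes/no questions is the same as block coding over the binary symmetric channel with feedback. Our exponential rates are familiar from that theory. The number $\ln\lambda^{-1}$ is Berlekamp's zero-rate exponent~\cite{Berlekamp}; see also~\cite{Burnashev}. The factor $n^\rho\lambda^N$ is the tangent from that exponent to the sphere-packing curve, a straight-line bound in the sense of~\cite{SGB}. Zigangirov~\cite{Zigangirov} showed that feedback extends the range of rates at which the sphere-packing exponent is attained. Zong~\cite{Zong} recently characterized the feedback exponent of every finite channel, for positive channels as a limit of game values.

These works concern unrestricted encoders and exponential rates, and an exponential rate determines $Q$ only up to a factor $1+o(1)$. For unrestricted codes and fixed $\delta$, the expansion in Corollary~\ref{cor:fixed} is the normal approximation of~\cite{PPV}. We show that comparisons attain it. To our knowledge, the factors $w^{4/3}$ and $w^{\rho+7/3}$ have not appeared before in either an upper or a lower bound. Our lower bound for them uses the linear order, and we do not claim it for arbitrary questions.

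\subsection{Overview of the techniques}

We use multiplicative weights with an inflated noise parameter, as in~\cite{BZ,Zigangirov}. The failure probability then becomes a moment of the weights of the rejected elements, computed under fair coin flips. As in~\cite{DLU}, the weight of one element is left out of this measure of progress.

The search has two phases. The first bisects a smoothed form of Berlekamp's volume~\cite{Berlekamp,RMKWS} until some element becomes heavy. We prove a localization lemma, valid for every comparison strategy, that controls the weights around such an element. This reduces both bounds to an \emph{endgame} with $m$ queries left. The main work is to show that the normalized cost of the endgame is of order $m^{4/3}$.

Here is the reason for that exponent. A leading candidate has rivals on both sides, and one comparison tests it against only one side. Each step therefore adds to the cost an amount comparable to the geometric mean of the two risks. Suppose that the rivals on one side pose a risk of order $m^\alpha$. Two such sides cost $m^{1+\alpha}$ over $m$ steps. Now replace the left side by a single rival. That rival matters only during a window of about $\sqrt m$ steps. In this window its risk is $m^{-1/2}$, and the risk from the right is $(\sqrt m)^{\alpha}$. The resulting cost is
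\[
\sqrt m\cdot\sqrt{m^{-1/2}\,m^{\alpha/2}}=m^{(1+\alpha)/4}.
\]
This whole configuration can in turn act as one side of another candidate. The fixed point of $\alpha\mapsto(1+\alpha)/4$ is $\frac13$, which gives $m^{4/3}$.

The lower bound follows this recursion. For the upper bound we query the median of a regularized posterior, in the spirit of follow-the-regularized-leader~\cite{SS}. When the median element is too heavy for a balanced query, we test it against its two sides and always query the side with the larger risk.

\subsection{Other related work}
The expected number of queries is studied in~\cite{BH,DLU,GX}. Zhu et al.~\cite{ZWGJW} give bounds for fixed and variable budgets with explicit dependence on $p$. For a bounded number of adversarial lies, see~\cite{RMKWS} and the survey~\cite{Pelc}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$, or, in statements about the game below, only on its parameters $\eta,\gamma$. The theorems are trivial for bounded $n$, so in proving them we take $n$ large. We write $\E[X;\mathcal A]$ for $\E[X\mathbf 1_{\mathcal A}]$.

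\paragraph*{Likelihoods}
An element is \emph{compatible} with an answer if it lies on the indicated side of the cut. Let $d_t(i)$ count the first $t$ answers that are incompatible with $i$. Let $\pr_0,\E_0$ refer to answers that are independent fair coin flips, and put
\[
\cL^u_t(d)=(2u)^d(2-2u)^{t-d}=e^{\sigma_u(\kappa_ut-d)},\qquad\text{so that}\qquad \cL^p_t=\lambda^t(\cL^r_t)^{1+\rho}.
\]
A deterministic algorithm with $N$ queries and output $\hat\imath$ fails on a uniform target with probability
\begin{equation}\label{eq:avg}
\frac1n\,\E_0\sum_{i\ne\hat\imath}\cL_N^p(d_N(i)).
\end{equation}

\paragraph*{The weighted game}
Fix $0<\eta<1$ and $\gamma\ge1$, and put $s=\frac{1+\eta}{1-\eta}$. A \emph{state} is a vector $x$ of positive weights, with total $S=\sum_ix_i$. Each query receives a fair random answer. Compatible weights are then multiplied by $1+\eta$ and the others by $1-\eta$. After $m$ queries the player names an element $j$ and pays $\sum_{i\ne j}x_i^\gamma$. Let $V_m(x)$ be the least expected payment.

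The function $V_m$ is homogeneous of degree $\gamma$. It does not increase when weights are lowered or elements are deleted. It is concave in $(x_i^\gamma)_i$, being a minimum of linear functions, so by Jensen's inequality a trivial query is never better than another query.

For $u\in[p,r]$, the \emph{$u$-game} has $\eta=1-2u$ and $\gamma=\sigma_p/\sigma_u$.

\paragraph*{Tilting}
A positive quantity $M$ has \emph{balance} $b$ for a query if the two answers multiply it by $(1+\eta)^{\gamma b}(1-\eta)^{\gamma(1-b)}$ and $(1-\eta)^{\gamma b}(1+\eta)^{\gamma(1-b)}$. For example, if $a$ is a probability vector, then the balance of $M_a=\prod_ix_i^{\gamma a_i}$ is the $a$-mass to the left of the cut. Let $\Gamma(b)$ be the average of the two multipliers. It is strictly convex and symmetric about $\frac12$. In the $u$-game,
\begin{equation}\label{eq:crit}
\Gamma(1/3)=e^{\sigma_p(\kappa_u-\kappa_r)}\le1,\qquad\text{with equality for }u=r.
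\end{equation}

The law \emph{tilted by $M$}, written $\tilde\pr,\tilde\E$, draws each answer with probability proportional to its multiplier. For a bounded stopping time $\tau$ and $F\ge0$ determined at time $\tau$,
\begin{equation}\label{eq:tilt}
\E_0[M(\tau)F]=M(0)\,\tilde\E[\Pi_\tau F],
\end{equation}
where $\Pi_\tau$ is the product of the values $\Gamma(b)$ over the first $\tau$ queries. At balance $\frac13$ or $\frac23$, the tilted answer favors the side of mass $\frac23$ with probability $\frac{1+\nu}2$, where
\[
\chi=s^{\gamma/3},\qquad\nu=\frac{\chi-1}{\chi+1}.
\]

\paragraph*{Random walks}
Let $Z_k$ be the centered sum of $k$ independent signs of mean $\nu$. Put $\psi^b_k(z)=\E(1+|z+Z_k|)^b$. The next three propositions are routine, and their proofs are in the appendix.

\begin{proposition}\label{prop:psi}
Let $k\ge1$ and $b\in\{\frac13,-4,-24\}$.
\begin{enumerate}[label=(\alph*),nosep]
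\item $\psi^b_k(z)=\E\psi^b_{k-1}(z+Z_1)$, and $\psi^b_{k-1}(z')\le C\psi^b_k(z)$ whenever $|z-z'|\le2$.
\item $\psi^b_k(z)\asymp|z|^b$ whenever $|z|\ge\nu k/2$.
\item $\psi_k^{1/3}(z)\le C(\sqrt k+|z|)^{1/3}$ and $\psi_k^{-4}(z)\le Ck^{3/2}(\sqrt k+|z|)^{-4}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:drift}
Let a process have increments bounded by $C$ and conditional drift at least $c$, and let $l\ge1$. Its number of visits to an interval of length $l$ has $L^2$ norm $O(l)$. From any stopping time, the expected time until the process rises by $l$ or ends is $O(l)$.
\end{proposition}

\begin{proposition}\label{prop:sp}
Let $\ln n/I(p)\le N\le N_*$, and define $u\in[p,r]$ by $NI(u)=\ln n$. Let $d_*$ be the least integer with $n\sum_{d\le d_*}\binom Nd\ge2^N$, and let $b_N=\pr(\Bin(N,p)=d_*)$. Then
\[
d_*=uN+\frac{\ln N}{2\sigma_u}+O(1),\qquad b_N\asymp\frac{\cL^p_N(d_*)}n\asymp e^{-N\KL(u\|p)}N^{-\sigma_p/(2\sigma_u)} .
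\]
Moreover $cb_N\le\pr(\Bin(N,p)>d_*)\le\Psp\le\pr(\Bin(N,p)\ge d_*)$, and $\Psp\asymp b_N$ if $u\ge u_1:=\frac{p+r}2$. As functions of $N$, the quantities $uN$ and $N\KL(u\|p)$ have derivatives $\kappa_u$ and $\sigma_p(\kappa_u-\kappa_p)$.
\end{proposition}

\section{Endgame Algorithm}\label{sec:upper}

\begin{theorem}\label{thm:endup}
If $\Gamma(1/3)\le1$, then $V_m(x)\le C(m+1)^{4/3}S^\gamma$ for all $m$ and all states $x$, with any number of elements.
\end{theorem}

We use three large parameters, chosen in the order $K,\Lambda,m_0$, with $m_0\ge\Lambda\ge e^{9K}$. In the proof, $c$ and $C$ do not depend on these parameters, while primed constants may. The \emph{clock} $k$ equals $m_0$ plus the number of remaining queries.

For a probability vector $a$, write $L_i(a)=\sum_{l<i}a_l$ and $R_i(a)=\sum_{l>i}a_l$. Define
\begin{gather*}
\pen(a)=\max_i\Bigl(\tfrac32|L_i-R_i|+36\bigl(a_i-\tfrac13\bigr)\Bigr)_+,\qquad
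\reg(a)=\sum_ia_i^2\Bigl(1+\frac4{2-L_i^2}+\frac4{2-R_i^2}\Bigr),\\
\phi_k(a,x)=k^{4/3}\,(\Lambda k)^{-\pen(a)}\,e^{-K\reg(a)}\prod_i\Bigl(\frac{x_i}{a_i}\Bigr)^{\gamma a_i},\qquad
\Phi_k(x)=\max_a\phi_k(a,x).
\end{gather*}
The $i$th expression inside $\pen$ lies between $36(a_i-\frac13)$ and $1+\frac{69}2(a_i-\frac13)$. Hence it is
\begin{equation}\label{eq:pen}
\text{negative if }a_i\le\tfrac3{10},\qquad\text{at most $1$ if }a_i\le\tfrac13,\qquad\text{at least $6$ if }a_i>\tfrac12 .
\end{equation}
Also $0\le\pen\le24$ and $0\le\reg\le9$. We often use the weighted AM--GM inequality on a set $J$ of elements, in the form $\prod_{i\in J}(x_i/a_i)^{a_i}\le(x(J)/a(J))^{a(J)}$.

\begin{lemma}\label{lem:conc}
The function $\ln\phi_k(\cdot,x)$ is strictly concave. Let $a$ be its maximizer.
\begin{enumerate}[label=(\roman*),nosep]
\item For every probability vector $b$, $\ \ln\phi_k(b,x)\le\ln\Phi_k(x)-\gamma\KL(b\|a)-K\cD(b,a)$, where
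\[
\cD(b,a)=\sum_i\Bigl[(b_i-a_i)^2+a_i^2\bigl(L_i(b)-L_i(a)\bigr)^2+a_i^2\bigl(R_i(b)-R_i(a)\bigr)^2\Bigr].
\]
\item $k^{-49}S^\gamma\le\Phi_k(x)\le k^{4/3}S^\gamma$.
\item If $a(J)\ge\frac15$, then $x(J)\ge k^{-C}S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(v,y)=v^2/(2-y^2)$ and $\mu=v/(2-y^2)\ge v/2$. Then $f(v',y')\ge2\mu v'-\mu^2(2-y'^2)$, with equality at $(v,y)$. So $f$ exceeds its tangent plane at $(v,y)$ by at least $v^2(y'-y)^2/4$. Thus $\reg(b)$ exceeds the tangent plane of $\reg$ at $a$ by at least $\cD(b,a)$. The entropy falls below its tangent plane by $\KL(b\|a)$, and $\pen$ is convex. This proves concavity. All $a_i$ are positive, because the entropy has infinite slope at the boundary. First-order optimality now gives (i).

The product in $\phi_k$ equals $S^\gamma e^{-\gamma\KL(a\|x/S)}$. Evaluating $\phi_k$ at $x/S$ gives (ii), and shows that the maximizer has $\KL(a\|x/S)\le C\ln k$. Since $\KL(a\|x/S)\ge a(J)\ln(S/x(J))-\ln2$, we obtain (iii).
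\end{proof}

The algorithm uses two \emph{risks} $G^L,G^R$, which are defined in Section~\ref{sec:ver}.

\begin{mdframed}
\begin{algo}\label{alg:end} (Endgame.)

While $k>m_0$, let $a$ maximize $\phi_k(\cdot,x)$ and choose $j$ with $L_j(a),R_j(a)\le\frac12$.
\begin{itemize}[nosep]
\item \emph{Ordinary step.} If $R_j(a)>\frac25$, query the cut $j$. Otherwise, if $L_j(a)>\frac25$, query the cut $j-1$.
\item \emph{Verification of $j$.} If neither holds, keep $j$ fixed. Repeatedly query the cut $j$ if $G^R\ge G^L$, and the cut $j-1$ otherwise. \emph{Exit} to the main loop as soon as the current maximizer has $L_j\ge\frac23$ or $R_j\ge\frac23$. If $k$ reaches $m_0$ without an exit, return $j$.
\end{itemize}
If $k=m_0$ in the main loop, return any element.
\end{algo}
\end{mdframed}

\begin{lemma}\label{lem:ord}
An ordinary step from $x$ to $x'$ satisfies $\E_0\Phi_{k-1}(x')\le\Phi_k(x)$.
\end{lemma}
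\begin{proof}
By symmetry let $R_j(a)=\frac12-d$ with $0\le d<\frac1{10}$. Then $d\le a_j$, because $L_j(a)\le\frac12$. Write $x_i'=x_i(1+\epsilon\xi_i\eta)$, where $\epsilon=\pm1$ is the answer, $\xi_i=1$ for $i\le j$, and $\xi_i=-1$ otherwise. By \eqref{eq:pen}, lowering the clock can increase $\phi(b,\cdot)$ only if some $b_i>\frac13$. Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:step}
\ln\frac{\phi_{k-1}(b,x')}{\Phi_k(x)}\le\gamma\sum_ib_i\ln(1+\epsilon\xi_i\eta)-\gamma\KL(b\|a)-K\cD(b,a)+\frac Ck\,\mathbf 1\{\max_ib_i>\tfrac13\}.
\end{equation}
Let $d_0>0$ be a small constant.

\emph{Case 1: $d\le d_0$.} Put $a_i^*=a_i(1+\epsilon\xi_i\eta)/(1+2\epsilon\eta d)$. The first two terms on the right of \eqref{eq:step} add up to $\gamma\ln(1+2\epsilon\eta d)-\gamma\KL(b\|a^*)$. We have $|a_i^*-a_i|\ge\eta a_i/2$ and $|R_j(a^*)-R_j(a)|\ge\eta/5$. By Pinsker's inequality,
\[
\gamma\KL(b\|a^*)+K\cD(b,a)\ge(R_j(b)-R_j(a^*))^2+Kd^2(R_j(b)-R_j(a))^2\ge c\min(1,Kd^2).
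\]
If some $b_i>\frac13$, the left side is also at least $(b_i-a_i^*)^2+(b_i-a_i)^2\ge c$, which absorbs $C/k$. Maximizing over $b$ and averaging over $\epsilon$, we get
\[
\E_0\Phi_{k-1}(x')/\Phi_k(x)\le(1+Cd^2)\,e^{-c\min(1,Kd^2)} .
\]
This is at most $1$ when $d_0$ is small and $K$ is large.

\emph{Case 2: $d>d_0$.} Replacing $b$ by $a$ in the first term of \eqref{eq:step} costs at most $C|R_j(b)-R_j(a)|$, while $\cD(b,a)\ge d_0^2(R_j(b)-R_j(a))^2$. Hence the same ratio is at most $\Gamma(2/5)\exp(C/(Kd_0^2)+C/k)$. Since $\Gamma(2/5)<\Gamma(1/3)\le1$, this is at most $1$ for large $K$ and $m_0$.
\end{proof}

\subsection{Verification}\label{sec:ver}

Consider a verification of $j$ that starts at time $0$ with clock $m$, and write $\Phi=\Phi_m(x(0))$. At time $t$ the clock is $k=m-t$. The initial maximizer has $a_j\ge\frac15$ and $L_j,R_j\le\frac25$, so Lemma~\ref{lem:conc}(i) gives
\begin{equation}\label{eq:slack}
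\phi_m(b,x(0))\le e^{-K/400}\,\Phi\qquad\text{whenever }L_j(b)=\tfrac23\text{ or }R_j(b)=\tfrac23 .
\end{equation}
Let $S_L$ and $S_R$ be the total weights strictly to the left and to the right of $j$. In the current state, define
\begin{align*}
\Psi^R_k&=\max\bigl\{\phi_k(a,x):R_j(a)=\tfrac23\bigr\},&
M^R&=(x_j+S_L)^{\gamma/3}S_R^{2\gamma/3},\\
F_R&=\max\Bigl\{\prod_{i>j}(x_i/a_i)^{\gamma a_i}:\ \sum_{i>j}a_i=\tfrac23,\ 0\le a_i\le\tfrac12\Bigr\},&
z^R&=\nu k-\log_s\frac{x_j+S_L}{S_R}.
\end{align*}
An empty maximum is $0$. Note that $F_R\le CS_R^{2\gamma/3}$. The right risk is $G^R=\min(G^R_1,G^R_2)$, where
\begin{align*}
G_1^R&=m^{24}\,\psi_k^{-24}(z^R)\,\Psi^R_m,\\
G_2^R&=\Lambda^{-1}\psi_k^{1/3}(z^R)\,(x_j+m^{76}S_L)^{\gamma/3}F_R+\Lambda^{-6}\psi_k^{-4}(z^R)\,M^R .
\end{align*}
The left quantities are defined symmetrically, and an empty side has risk $0$. The bound $G_1$ will be used early in the verification and $G_2$ later.

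\begin{lemma}\label{lem:dom}
At an exit, $\Phi_k(x)\le C(G^L+G^R)$. If the verification returns $j$, the payment is at most $C'(G^L+G^R)$.
\end{lemma}
\begin{proof}
Suppose that the maximizer has just reached $R_j\ge\frac23$. One step changes each value of $\phi$ by a bounded factor. So the previous maximizer, which has $R_j<\frac23$, still has value at least $c\Phi_k(x)$. Concavity along the segment between the two maximizers gives $\Phi_k(x)\le C\Psi_k^R$.

Lemma~\ref{lem:conc}(iii), applied at these two times, shows that $S_R$ and $x_j+S_L$ are both at least $k^{-C}S$. Thus $z^R=\nu k+O(\ln k)$, and $\psi^b_k(z^R)\asymp k^b$ by Proposition~\ref{prop:psi}(b). Since $\Psi_k^R\le(m/k)^{24}\Psi_m^R$, we get $\Psi_k^R\le CG_1^R$.

For $G_2^R$, take any $a$ with $R_j(a)=\frac23$. If some $a_i>\frac12$, then $\pen(a)\ge6$, and so $\phi_k(a,x)\le C\Lambda^{-6}k^{-4}M^R$. Otherwise put $L=L_j(a)\le\frac13$. The $j$th expression in $\pen$ gives
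\begin{equation}\label{eq:penj}
\pen(a)\ge1-38L .
\end{equation}
Using $\Lambda k\le m^2$ and $\gamma\ge1$, we obtain
\[
\phi_k(a,x)\le C\Lambda^{-1}k^{1/3}(m^{76}S_L)^{\gamma L}x_j^{\gamma(1/3-L)}F_R\le C\Lambda^{-1}k^{1/3}(x_j+m^{76}S_L)^{\gamma/3}F_R .
\]
Hence $\Psi^R_k\le CG_2^R$, which proves the first claim.

If $j$ is returned, then $k=m_0$ and the maximizer has $R_j<\frac23$. By Lemma~\ref{lem:conc}(iii), the number $y=\log_s\frac{x_j+S_L}{S_R}$ is at least $-C'$. Here $m^{24}\Psi_m^R\ge\Psi^R_{m_0}\ge c'M^R$, so $G^R\ge c'(1+|y|)^{-24}M^R$. Therefore $S_R^\gamma=\chi^{-y}M^R\le C'G^R$. The left side is symmetric, and the payment is at most $S_L^\gamma+S_R^\gamma$.
\end{proof}

\begin{lemma}\label{lem:ver}
Let $\tau$ be the duration of the verification. As $m_0\to\infty$, uniformly in the initial state,
\[
\E_0\bigl[G^L(\tau)+G^R(\tau)\bigr]\le\bigl(Ce^{-K/400}+Ce^{9K}/\Lambda+o(1)\bigr)\Phi .
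\]
\end{lemma}
\begin{proof}
For a query at the cut $j$, each of $\Psi_m^R$, $M^R$ and $(x_j+m^{76}S_L)^{\gamma/3}F_R$ has balance $\frac13$. Under the corresponding tilt, $z^R$ moves by a copy of $Z_1$. By Proposition~\ref{prop:psi}(a) and $\Gamma(1/3)\le1$, neither $G_1^R$ nor $G_2^R$ increases in expectation, so neither does their minimum. The other query multiplies $G^R$ by at most $C$. As we always query the side with the larger risk,
\begin{equation}\label{eq:source}
\E_0\bigl[G^L(\tau)+G^R(\tau)\bigr]\le G^L(0)+G^R(0)+C\sum_{t<m}\E_0\bigl[\min(G^L,G^R)(t);\,t<\tau\bigr].
\end{equation}

Call a quantity \emph{negligible} if its ratio to $S(0)^\gamma$ decays faster than every power of $m$. By Lemma~\ref{lem:conc}(ii), $m$ such terms sum to $o(1)\Phi$. We always have $G^R\le G_1^R\le Cm^{26}M^R$. If $z^R(0)\ge\nu m/2$, then $G^R(0)\le C\Psi_m^R\le Ce^{-K/400}\Phi$ by \eqref{eq:slack}. Otherwise $S_R\le s^{-\nu m/2}S$ and $G^R(0)$ is negligible. The same holds on the left.

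It remains to bound the sum in \eqref{eq:source}, and we may assume that both sides are nonempty. Put
\[
g_L=\log_s\frac{x_j}{S_L},\quad g_R=\log_s\frac{x_j}{S_R},\quad g=g_L+g_R,\quad M=(S_Lx_jS_R)^{\gamma/3},\quad\ell=\ln m .
\]
We have $M^R\le CM(\chi^{g_L-g_R}+\chi^{-g_R})$ and $M\chi^{-g/2}=(S_LS_R)^{\gamma/2}$. Using the side with the larger gap gives
\begin{equation}\label{eq:crude}
\min(G^L,G^R)\le Cm^{26}\bigl(M\chi^{-|g_L-g_R|}+(S_LS_R)^{\gamma/2}\bigr).
\end{equation}
Under either query, $M$ does not increase in expectation, and $(S_LS_R)^{\gamma/2}$ contracts by the factor $\Gamma(1/2)<1$. So if $g(0)>\sqrt m$, every term of the sum is negligible. Assume that $g(0)\le\sqrt m$. By Lemma~\ref{lem:conc}(iii), both initial gaps then lie in $[-C\ell,2\sqrt m]$.

\medskip
\emph{Early steps: $t\le\ell^2$.} Here $z^L,z^R\ge\nu m/2$, so $\min(G^L,G^R)\le C\min(\Psi^L_m,\Psi^R_m)$. Let $a^L$ and $a^R$ attain these two maxima at time $t$. There is $\vartheta\in[\frac13,\frac23]$ such that $\bar a=\vartheta a^R+(1-\vartheta)a^L$ satisfies
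\[
L_j(\bar a)=R_j(\bar a)=\tfrac13+y,\qquad\text{where }\ 2y=\vartheta L_j(a^R)+(1-\vartheta)R_j(a^L)\in[0,\tfrac13].
\]
Let $\mu_y(t)$ be the factor by which $(S_LS_R)^{\gamma(1/3+y)}x_j^{\gamma(1/3-2y)}$ has changed since time $0$. It is convex in $y$. For fixed $y$ we have $\E_0[\mu_y(t);t<\tau]\le\Gamma(\frac13+y)^t$. A minimum is at most a weighted geometric mean, so
\[
\min(\Psi^L_m,\Psi^R_m)\le A\,\mu_y(t),\qquad A=\phi_m(a^R,x(0))^{\vartheta}\,\phi_m(a^L,x(0))^{1-\vartheta}.
\]
Let $y_0$ be a small absolute constant. If $y\ge y_0$, then \eqref{eq:slack} bounds $A\mu_y$ by $e^{-K/400}\Phi\,(\mu_{y_0}+\mu_{1/6})$. These terms decay geometrically in expectation and contribute $Ce^{-K/400}\Phi$.

If $y<y_0$, then $L_j(a^R)$, $R_j(a^L)$ and $|\vartheta-\frac12|$ are $O(y_0)$. We claim that
\[
\vartheta\pen(a^R)+(1-\vartheta)\pen(a^L)\ge\pen(\bar a)+\tfrac12 .
\]
The $j$th expression in $\pen(\bar a)$ is at most $0$. If no coordinate of $a^L$ or $a^R$ exceeds $\frac12$, then $\bar a_i\le\frac14+O(y_0)$ for $i\ne j$. So $\pen(\bar a)=0$, and \eqref{eq:penj} proves the claim. Otherwise the left side is at least $2$ by \eqref{eq:pen}, while $\bar a_i\le\frac13+O(y_0)$ gives $\pen(\bar a)\le\frac32$.

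The other factors of $\phi_m$ are log-concave, so the claim yields $A\le m^{-1/2}\phi_m(\bar a,x(0))\le m^{-1/2}\Phi$. Since $\mu_y\le\mu_0+\mu_{1/6}$, these terms contribute $O(\ell^2m^{-1/2})\Phi=o(1)\Phi$.

\medskip
\emph{Late steps: $t>\ell^2$.} By \eqref{eq:crude}, states with $|g_L-g_R|>\ell^{3/2}$ contribute a negligible amount. So do states with $g<3\ell^{3/2}$, since they have $M\le e^{C\ell^{3/2}}(S_LS_R)^{\gamma/2}$. In every other state $g_L,g_R\ge\ell^{3/2}$. There $m^{76}S_L\le x_j$, $m^{76}S_R\le x_j$, and
\[
z^L,z^R=z+O(\ell^{3/2}),\qquad\text{where }z=\nu k-g/2\text{ and }|z|\le2m .
\]
Let $\bar M=x_j^{\gamma/3}\sqrt{F_LF_R}$, which stays proportional to $M$ throughout the verification. Expanding $\sqrt{G_2^LG_2^R}$ and using Proposition~\ref{prop:psi}(c), we get
\[
\min(G^L,G^R)\le C\Lambda^{-1}m^{1/3}\bar M+C\Lambda^{-3}M\Bigl(\frac{m^{3/4}}{(\sqrt m+|z|)^{11/6}}+m\,\mathbf 1\{k<\tfrac m{10},\ |z|<\sqrt m\}\Bigr).
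\]
Under the tilt by $M$, the increments of $g$ are independent signs of mean $\nu$, whichever of the two cuts is queried. So $z$ starts at $\nu m+O(\sqrt m)$ and has drift $-3\nu/2$. By Hoeffding's inequality the event in the indicator has probability at most $e^{-cm}$. By Proposition~\ref{prop:drift}, $z$ spends expected time $O(1)$ in each unit interval. Also
\[
\sum_{z\in\mathbb Z}m^{3/4}(\sqrt m+|z|)^{-11/6}\le Cm^{1/3}.
\]
By \eqref{eq:tilt}, these states therefore contribute at most
\[
C\Lambda^{-1}m^{4/3}\bar M(0)+C\Lambda^{-3}m^{1/3}M(0).
\]

We compare both terms with $\Phi$. Put mass $\frac13$ on $j$, and half of the vectors attaining $F_L$ and $F_R$ on the two sides. This vector has $\pen=0$ by \eqref{eq:pen}, so $\Phi\ge e^{-9K}m^{4/3}\bar M(0)$. Next put mass $\frac13$ on $j$ and spread mass $\frac13$ over each side in proportion to $x(0)$. This vector has $\pen\le1$, so $\Phi\ge e^{-9K}\Lambda^{-1}m^{1/3}M(0)$. Hence the contribution is at most $Ce^{9K}\Lambda^{-1}\Phi$.
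\end{proof}

\subsection{Proof of Theorem~\ref{thm:endup} (The cost of the endgame)}

Let $C_1\ge1$ and $C_1'$ be the two constants of Lemma~\ref{lem:dom}. Choose $K$, then $\Lambda$, then $m_0$, so that Lemma~\ref{lem:ord} holds and the bound of Lemma~\ref{lem:ver} is at most $\Phi/C_1$. Put $C''=\max(C_1',m_0^{49})$.

We show by induction on $k$ that the expected payment from the main loop is at most $C''\Phi_k(x)$. For $k=m_0$ this follows from Lemma~\ref{lem:conc}(ii). For an ordinary step it follows from Lemma~\ref{lem:ord}. For a verification, the induction hypothesis and Lemma~\ref{lem:dom} bound the expected payment by $C''C_1\E_0[G^L(\tau)+G^R(\tau)]\le C''\Phi_k(x)$. Therefore $V_m(x)\le C''\Phi_{m+m_0}(x)\le C''(m+m_0)^{4/3}S^\gamma$. \qed

\section{Endgame Lower Bound}\label{sec:lower}

Throughout this section $\Gamma(1/3)=1$.

\begin{theorem}\label{thm:endlow}
For every $\beta>0$ there are $c_\beta>0$ and $m_\beta$ with the following property. If $m\ge m_\beta$ and the state contains elements of weights $x_{j+d}\ge s^{-\beta|d|^3}$ for all $|d|\le\ln\ln m$, then $V_m(x)\ge c_\beta m^{4/3}$.
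\end{theorem}

Write $Y_i=\log_sx_i$. We begin with rough bounds for two and three elements.

\begin{lemma}\label{lem:small}
\begin{enumerate}[label=(\roman*),nosep]
\item If two elements have weights $x$ and $xs^{-y}$, where $|y-\nu m|\le A\sqrt{m+1}$, then $V_m\ge c_A(m+1)^{-1/2}x^\gamma\chi^{-2y}$.
\item If three elements $0<1<2$ satisfy $-\nu m\le g\le2\nu m$, where $g=2Y_1-Y_0-Y_2$, then $V_m\ge c(m+1)^{-1/2}(x_0x_1x_2)^{\gamma/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may delete all other elements and assume that no query is trivial.

(i) Tilt by the martingale $x^\gamma\chi^{-2y}$. The final gap is distributed as $y-\nu m-Z_m$. By the local limit theorem it is $O_A(1)$ with probability at least $c_A(m+1)^{-1/2}$. On that event the payment is comparable to the martingale.

(ii) Tilt by the martingale $M=(x_0x_1x_2)^{\gamma/3}=x_1^\gamma\chi^{-g}$. The increments of $g$ are then independent signs of mean $\nu$, so $g$ ends nonnegative with probability at least $c$. Let $k$ count the remaining queries. On that event there is a first time with $g\ge2\nu k$, and at that time $g=2\nu k+O(1)$. One outer element has $Y_1-Y_i\le g/2$. Lower its weight until equality holds. Then (i) gives $V_k\ge c(k+1)^{-1/2}M$, and \eqref{eq:tilt} completes the proof.
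\end{proof}

The \emph{chain} $a^{(h)}$ is a probability vector on $\{0,\dots,h+2\}$, defined by
\[
a^{(0)}=(\tfrac13,\tfrac13,\tfrac13),\qquad a^{(h)}=\tfrac12(\tfrac23,\tfrac13,0,\dots,0)+\tfrac12(0,a^{(h-1)}).
\]
For instance, $a^{(2)}=(\frac13,\frac13,\frac16,\frac1{12},\frac1{12})$. No cut gives a chain a balance strictly between $\frac13$ and $\frac23$. So $M_{a^{(h)}}$ is a submartingale under every strategy. The same holds for the \emph{pair} $(\frac23,\frac13)$.

Fix a large $\bar m$, and put $\ell=\ln\bar m$, $H=\lceil\log_4\ell\rceil$ and $\bar U=\lceil\ell^{3/2}\rceil$. Then $\Gamma(1/6)^{\bar U}\ge\bar m^2$. Given a \emph{center} $j$, we call the cuts $j-1$ and $j$ \emph{regular} and all other cuts \emph{irregular}. The next lemma measures the cost of having rivals on both sides.

\begin{lemma}\label{lem:window}
Let $b$ be a chain that starts at $j$ and runs to the right. Let $a$ be either the pair on $(j-1,j)$, or a mirrored chain that starts at $j$ and runs to the left. Let $X^L$ and $X^R$ be fixed positive multiples of $M_a$ and $M_b$. Stop at the time $\tau$ when $W\le\bar m$ queries or $\bar U$ irregular queries have been made. Then every strategy satisfies
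\[
\E_0\bigl[X^L(\tau)+X^R(\tau)\bigr]\ge cW\sqrt{X^L(0)X^R(0)} .
\]
\end{lemma}
\begin{proof}
Put $M=\sqrt{X^LX^R}$, $D=\ln(X^L/X^R)$ and $J=\E_0[X^L(\tau)+X^R(\tau)]/M(0)$. Tilt by $M$. Its balance is $\frac13$ or $\frac23$ at regular cuts, and lies outside $(\frac16,\frac56)$ at irregular cuts. So $\Pi_\tau\ge\Gamma(1/6)^U$, where $U$ counts the irregular queries. Since $X^L,X^R$ are submartingales and $X^L+X^R\ge2M$,
\[
J\ge e^{|D(0)|/2}\qquad\text{and}\qquad J\ge2\tilde\E\Pi_\tau\ge c\,\tilde\E U+\bar m^2\,\tilde\pr(U=\bar U).
\]

A query at the cut $j$ changes $D$ by $\pm2\ln\chi$, with tilted mean $2\nu\ln\chi$. It also multiplies $X^L$ by $\Gamma(0)>1$ in $\pr_0$-expectation. The cut $j-1$ is symmetric. Call a regular query \emph{corrective} if $|D|\ge2\ln\chi$ and it is made on the side of the larger of $X^L,X^R$. Let $U'$ count the other regular queries. At each of these, the quantity on the unqueried side is at least $M/\chi$, so $X^L+X^R$ gains at least $cM$ in expectation. By \eqref{eq:tilt}, $J\ge c\,\tilde\E U'$.

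A corrective query lowers $|D|$ by $2\nu\ln\chi$ in tilted expectation, and any query changes $|D|$ by at most $C$. As $|D(\tau)|\ge0$, it follows that
\[
\tilde\E\tau\le C\bigl(|D(0)|+\tilde\E U+\tilde\E U'\bigr)\le CJ .
\]
Finally, $W\le\tilde\E\tau+\bar m\,\tilde\pr(U=\bar U)\le CJ$.
\end{proof}

For a state on $\{0,\dots,h+2\}$ and $a=a^{(h)}$, take $1$ as the center and write
\[
\bar Y=3\sum_{i\ge2}a_iY_i,\qquad g_L=Y_1-Y_0,\qquad g_R=Y_1-\bar Y,\qquad g=g_L+g_R .
\]
Then $M_a=x_1^\gamma\chi^{-g}$. Put $\alpha_h=\frac13-\frac43\cdot4^{-h}$, so that $\alpha_0=-1$ and $\alpha_h=(1+\alpha_{h-1})/4$.

\begin{lemma}\label{lem:chain}
There is $c_*>0$ such that the following holds for all large $\bar m$, all $0\le h\le H$ and all $m\le\bar m$. Put $\zeta=\nu m+g$, and suppose that
\[
g\le\nu m,\qquad\zeta\ge\max\bigl(6\sqrt m,\ \ell^{\,2^{h+3}}\bigr),\qquad\max_{i,i'\ge2}|Y_i-Y_{i'}|\le(H-h+1)\ell^2 .
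\]
Then $V_m(x)\ge c_*\zeta^{\alpha_h}M_{a^{(h)}}$.
\end{lemma}
\begin{proof}
We use induction on $h$, with $c_*\le1$. The case $h=0$ follows from Lemma~\ref{lem:small}(ii). Let $h\ge1$, follow an optimal strategy, and tilt by $M=M_{a^{(h)}}$. Below, $\zeta$ keeps its initial value, $k$ counts the remaining queries, and the constants $c,C$ do not depend on $h$ or $c_*$. Note that $\sqrt\zeta\ge\ell^8$.

Put $A=5+6/\sqrt\nu$. Initially $2\nu k-g\ge\nu m\ge\zeta/2>2A\sqrt\zeta$. Stop at the first time $\tau$ at which $2\nu k-g\le2A\sqrt\zeta$, or $\bar U$ irregular queries have been made, or $k=0$.

A regular query changes $\nu k+g$ by a copy of $Z_1$, and an irregular query changes it by at most $2$. By Kolmogorov's inequality and $\zeta\ge6\sqrt m$, with tilted probability at least $\frac12$ we have $\nu k+g\in[\zeta/2,3\zeta/2]$ at time $\tau$. We claim that on this event
\begin{equation}\label{eq:claim}
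\Pi_\tau V_k(x(\tau))\ge c\sqrt{c_*}\,\zeta^{\alpha_h}M(\tau).
\end{equation}
By \eqref{eq:tilt}, this completes the induction once $c_*\le c^2/4$. At time $\tau$ we also have $2\nu k-g\ge2A\sqrt\zeta-3$, so $k>0$ and $-\nu k\le g\le2\nu k$.

\emph{Case 1: $\bar U$ irregular queries were made.} Then $\Pi_\tau\ge\bar m^2$. Keep only the elements $0$, $1$ and the heaviest $i\ge2$, and lower $Y_i$ to $\bar Y$. Lemma~\ref{lem:small}(ii) gives $V_k\ge c\bar m^{-1/2}M$, which proves \eqref{eq:claim}.

In the other two cases $\nu k-g/2=A\sqrt\zeta+O(1)$, and hence $\zeta/2\le3\nu k\le2\zeta$.

\emph{Case 2: $|g_L-g_R|>\ell^2$.} Some $i\ne1$ has $Y_1-Y_i\le(g-\ell^2)/2$. Lower its weight until equality holds. Lemma~\ref{lem:small}(i) gives $V_k\ge c\bar m^{-1/2}\chi^{\ell^2}M$, which again proves \eqref{eq:claim}.

\emph{Case 3: $|g_L-g_R|\le\ell^2$.} Continue for $W=\lfloor\sqrt\zeta\rfloor$ queries, or until $\bar U$ further irregular queries have been made. At the end of this window $k\asymp\zeta$. Both $\nu k-g_L$ and $\nu k-g_R$ are then within $2\sqrt\zeta+O(\ell^2)$ of $A\sqrt\zeta$. Lemma~\ref{lem:small}(i) gives
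\[
V_k\ge X^L:=c\,\zeta^{-1/2}(x_0^2x_1)^{\gamma/3}.
\]

Now consider the chain $b=a^{(h-1)}$ placed on $\{1,\dots,h+2\}$. Only irregular queries change the differences among $Y_2,\dots,Y_{h+2}$. These differences have therefore grown by at most $2\bar U\le\ell^2$. The parameters of this chain are
\[
g'=-g_R+3(Y_2-\bar Y)=-g_R+O(\ell^3)<0,\qquad\zeta'=\nu k+g'\in\bigl[(A-3)\sqrt\zeta,\,(A+3)\sqrt\zeta\bigr].
\]
Since $k\le\zeta/\nu$, we have $\zeta'\ge\max(6\sqrt k,\ell^{2^{h+2}})$. So the induction hypothesis applies and gives
\[
V_k\ge X^R:=c\,c_*\zeta^{\alpha_{h-1}/2}M_b .
\]
By Lemma~\ref{lem:window}, the value at time $\tau$ is at least
\[
cW\sqrt{X^L(\tau)X^R(\tau)}\ge c\sqrt{c_*}\,\zeta^{1/2-1/4+\alpha_{h-1}/4}M(\tau).
\]
This is \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:endlow} (The exponent $4/3$)}

Take $\bar m=m$, so that $H+2\le\ln\ln m$. Keep the elements $j+d$ with $|d|\le H+2$, and lower their weights to $s^{-\beta|d|^3}$. Let $a$ and $b$ be the chains of order $H$ running left and right from $j$. Their entries decay geometrically, so initially $M_a,M_b\ge c_\beta$.

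Run the window of Lemma~\ref{lem:window} with $W=\lfloor\nu m/10\rfloor$. At its end at least $0.9m$ queries remain. Each chain then has $|g|\le\nu m/5$, and the differences bounded in Lemma~\ref{lem:chain} are at most $\beta(H+2)^3+\bar U\le\ell^2$. Also $\ell^{2^{H+3}}\le\exp(16\sqrt\ell\ln\ell)=m^{o(1)}$. So Lemma~\ref{lem:chain} applies to both chains with $\zeta\asymp m$.

Since $4^{-H}\ell\le1$, we have $\zeta^{\alpha_H}\asymp m^{1/3}$. The value at the end of the window is thus at least $cm^{1/3}(M_a+M_b)$. Lemma~\ref{lem:window} gives $V_m\ge c_\beta Wm^{1/3}$. \qed

\section{Binary Search Algorithm and Its Optimality}\label{sec:main}

A \emph{volume function} is a family $f_t(d)>0$, for $0\le t\le N$ and $d\in\mathbb Z$, such that
\[
f_0(0)=\frac1n,\qquad f_t(d)=\frac{f_{t+1}(d)+f_{t+1}(d+1)}2,\qquad e^{\sigma_r/2}\le\frac{f_t(d)}{f_t(d+1)}\le e^{2\sigma_p}.
\]
The \emph{volume} of an element is $\omega_t(i)=f_t(d_t(i))$, and $\Omega_t=\sum_i\omega_t(i)$. Each answer multiplies $\omega_t(i)$ by $1\pm\eta_i$. Here $\eta_i$ is known before the query and lies in a fixed interval $[\eta_-,\eta_+]\subset(0,1)$. Two elements separated by $l$ past queries have volumes within a factor $e^{Cl}$.

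Let $\pr_*$ choose a uniform element $\iota$ and make each answer compatible with $\iota$ with probability $(1+\eta_\iota)/2$. For any $F$ determined at time $t$,
\begin{equation}\label{eq:star}
\E_*F(\iota)=\E_0\sum_i\omega_t(i)F(i).
\end{equation}
Under $\pr_*$, the process $\ln\omega_t(\iota)$ satisfies the hypotheses of Proposition~\ref{prop:drift}. Also $1/\Omega_t$ is a martingale with respect to the answers.

Let $T_i$ be the first time with $\omega_t(i)\ge1$. At that time $\omega_t(i)<2$. Let $\cH$ be the event that $\min_iT_i\le N$, and let $T=\min(N,\min_iT_i)$.

We identify the two trivial cuts, so the cut $c_t$ queried at time $t$ lies in $\{1,\dots,n\}$. Its \emph{level} is $\ln\omega_t(c_t)$. The localization lemma says that no strategy can make many queries at one level while keeping the total volume large.

\begin{lemma}\label{lem:loc}
For every strategy and every unit interval $J$,
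\[
\sum_{t<N}\E_0\bigl[\Omega_t^{2/3};\ \ln\omega_t(c_t)\in J\bigr]\le C .
\]
\end{lemma}
\begin{proof}
Let $A\le N$ be the supremum of the left side over $J$. For a cut $c'$, let $\pi_t(c')$ be the product of the total volumes on its two sides. Any query leaves one of these sides unsplit, and multiplies its volume by $1\pm\bar\eta$ with $\bar\eta\ge\eta_-$. The volume of the other side is a martingale. By Cauchy--Schwarz and Jensen's inequality, $\pi_t(c')^{1/3}$ contracts in expectation by a constant factor $\theta<1$. Hence
\begin{equation}\label{eq:contract}
\E_0\bigl[\pi_{t+l}(c_t)^{1/3}\bigm|\text{the first $t$ answers}\bigr]\le\theta^l\,\Omega_t^{2/3}.
\end{equation}

Call a cut \emph{central} at time $t$ if each side has volume at least $\eta_-\Omega_t/4$. A query at any other cut changes $\Omega_t$ by at least $\eta_-\Omega_t/2$. It therefore lowers the supermartingale $\Omega_t^{2/3}$ by a constant fraction in expectation. Such queries contribute at most $C$ in total.

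Suppose that $c_t$ is central. Let $l$ be the largest integer such that $c_{t-l}$ is central at time $t$. The central cuts form an interval. The elements adjacent to them have total volume at least $\Omega_t/2$, and any two of these elements are separated by at most $l$ past queries. Fix a large constant $l_0$.

If $l\le l_0$, then all these elements have log-volume in the $Cl_0$-neighborhood $J'$ of $J$. By \eqref{eq:star}, such queries contribute at most
\[
2\,\E_*\Bigl[\max_t\Omega_t^{-1/3}\cdot\#\{t:\ln\omega_t(\iota)\in J'\}\Bigr]\le Cl_0 .
\]
Here we used Cauchy--Schwarz, Proposition~\ref{prop:drift}, and the maximal inequality $\pr_*(\max_t\Omega_t^{-1}\ge y)\le1/y$.

If $l>l_0$, then $\Omega_t^{2/3}\le C\pi_t(c_{t-l})^{1/3}$, and the query at time $t-l$ had level within $Cl$ of $J$. By \eqref{eq:contract}, such queries contribute at most $\sum_{l>l_0}Cl\theta^lA\le A/2$.

Altogether $A\le C+A/2$.
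\end{proof}

The first consequence is used in the lower bound. When an element becomes heavy, few queries have separated it from its neighbors.

\begin{lemma}\label{lem:near}
For every strategy, the following holds with $\pr_*$-probability $1-o(1)$ as $\beta\to\infty$, uniformly in $n$, $N$ and the strategy. For all $d\ge1$, at most $\beta d^3$ of the queries made before time $\min(T_\iota,N)$ have their cut in $[\iota-d,\iota+d-1]$.
\end{lemma}
\begin{proof}
Fix $d$ and put $y=e^{-d\sqrt\beta}$. At the first such query, $\omega_t(\iota)=\omega_t(c_t)$. Given $c_t$, there are at most $2d$ possible values of $\iota$. By \eqref{eq:star} and Lemma~\ref{lem:loc}, the probability that this first query is made while $\omega_t(\iota)\le y$ is at most
\[
\sum_t\E_0\bigl[\min(\Omega_t,2d\,\omega_t(c_t));\ \omega_t(c_t)\le y\bigr]\le C\sum_{l\ge0}(2dye^{-l})^{1/3}\le C(dy)^{1/3}.
\]
Outside this event, all such queries come after $\omega_t(\iota)$ first exceeds $y$. By Proposition~\ref{prop:drift}, the time from then until $\min(T_\iota,N)$ has expectation at most $Cd\sqrt\beta$. It exceeds $\beta d^3$ with probability at most $C/(d^2\sqrt\beta)$. Summing both bounds over $d$ proves the lemma.
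\end{proof}

The second consequence is used in the upper bound. A query is \emph{balanced} if it changes $\Omega_t$ by at most $\max_i\omega_t(i)$. A balanced query always exists: as $c$ runs from $0$ to $n$, the sum $\sum_{i\le c}\eta_i\omega_t(i)-\sum_{i>c}\eta_i\omega_t(i)$ changes sign, in steps of at most $2\max_i\omega_t(i)$.

\begin{lemma}\label{lem:tail}
Let $k=2\lceil1+\rho\rceil$. There is $\varepsilon\in(0,1)$, depending only on $p$, such that if all queries before $T$ are balanced, then
\[
\E_0\Bigl[\Bigl(\sum_i\omega_T(i)^{1-\varepsilon}\Bigr)^{k};\ \cH\Bigr]\le C .
\]
\end{lemma}
\begin{proof}
We first bound $\Omega^*=\max_{t\le T}\Omega_t$. Put $q_t=\sum_i\omega_t(i)^2$, $A_t=\sum_{t'\le t}q_{t'}$ and $A=A_{T-1}$. Each step increases $q_t$ by at least $\eta_-^2q_t$ in expectation, and $q_T\le2\Omega_T$. So, given the first $t$ answers, $\sum_{t\le t'<T}q_{t'}$ has expectation at most $C\Omega_t$. Following the usual proof of Garsia's lemma, we write
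\[
A^k\le k\sum_{t<T}\bigl(A_t^{k-1}-A_{t-1}^{k-1}\bigr)\sum_{t\le t'<T}q_{t'} .
\]
This gives $\E_0A^k\le C\E_0[A^{k-1}\Omega^*]$, and so $\|A\|_k\le C\|\Omega^*\|_k$. The quadratic variation of $\Omega_t$ up to time $T$ is at most $A$. Burkholder's inequality~\cite{Burkholder} gives $\|\Omega^*\|_{2k}\le1+C\|A\|_k^{1/2}$. Hence $\|\Omega^*\|_{2k}\le C$.

For $y\ge1$, let $X_y$ be the total volume of the elements with $\omega_T(i)\le e^{-y}$, and set $X_y=0$ outside $\cH$. On $\cH$, choose $j$ with $\omega_T(j)\in[1,2)$. Every element counted in $X_y$ is separated from $j$ by at least $l_y=\lceil y/(2\sigma_p)\rceil$ queries. One of these has age at least $l_y$, where a query made at time $t$ has age $T-t$.

Suppose that some of these elements lie to the right of $j$. Among the queries of age at least $l_y$ with $c_t\ge j$, take one with the smallest $c_t$, and let $l$ be its age. All those elements lie to the right of $c_t$. Their total volume is therefore at most $\pi_{t+l}(c_t)$, since the left side contains $j$. Fewer than $l_y$ queries separate $j$ from the element $c_t$, so the level of the chosen query lies in $[-Cl,Cl]$. The left side is handled in the same way.

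Summing over $t$ and $l$, and using \eqref{eq:contract} and Lemma~\ref{lem:loc}, we get
\[
\E_0X_y^{1/3}\le\sum_{l\ge l_y}Cl\theta^l\le Ce^{-cy}.
\]
Since $X_y\le\Omega^*$, Cauchy--Schwarz gives $\|X_y\|_k\le Ce^{-c_1y}$ for a constant $c_1>0$. On $\cH$ we have $\sum_i\omega_T(i)^{1-\varepsilon}\le e\,\Omega^*+\sum_{y\ge1}e^{\varepsilon(y+1)}X_y$. So any $\varepsilon<c_1$ works.
\end{proof}

\paragraph*{The choice of the volume function}
Let $w$ be as in Theorem~\ref{thm:P}. Call the budget \emph{short} if $\ln n/I(p)\le N\le N_*-\sqrt{N_*}$, and \emph{long} if $N>N_*-\sqrt{N_*}$. We take
\[
f_t(d)=\frac{\cL^u_t(d)\,h_t(d)}{n\,h_0(0)},\qquad B=\frac{\cL^p_N(\bar d)}{n},
\]
with $u$, $h_t$ and the real number $\bar d$ chosen as follows.

For a long budget, put $u=r$ and $h_t\equiv1$, and define $\bar d$ by $\cL_N^r(\bar d)=n$. Then $B=n^\rho\lambda^N$.

For a short budget, take $u$ and $d_*$ from Proposition~\ref{prop:sp}. Then $1\le w\le\sqrt{N_*}$ and $r-u\asymp1/w$. Put
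\[
\bar d=d_*-\frac{\ln w}{\sigma_u},\qquad h_t(d)=\E\Bigl(1+\frac{\sigma_r}{4w}\,\bigl|\bar d-d-\Bin(N-t,u)\bigr|\Bigr)^{-2}.
\]
We have $h_t(d)=(1-u)h_{t+1}(d)+uh_{t+1}(d+1)$, and neighboring values of $h_t$ are within a factor $e^{\sigma_r/2}$. So $f$ is a volume function. The local limit theorem gives $h_0(0)\asymp w/\sqrt N\asymp\cL_N^u(\bar d)/n$. Also $B\asymp b_Nw^{\sigma_p/\sigma_u}\asymp b_Nw^{1+\rho}$.

In both cases, with $m=N-t$,
\begin{equation}\label{eq:f}
f_t(d)\asymp e^{\sigma_uy}\,h_t(d),\qquad\text{where }y=\bar d-d-\kappa_um .
\end{equation}
In particular, $f_N(d)\ge2$ whenever $d\le\bar d-C$.

For $v\in[u,r]$, define weights that evolve as in the $v$-game:
\begin{equation}\label{eq:x}
x_t(i)=\frac{\cL^v_t(d_t(i))}{\cL^v_N(\bar d)}=e^{\sigma_vy}\,e^{-\sigma_v(\kappa_v-\kappa_u)m},
\end{equation}
where $y$ is evaluated at $d=d_t(i)$. With $\gamma=\sigma_p/\sigma_v$, the failure probability \eqref{eq:avg} equals $B\,\E_0\sum_{i\ne\hat\imath}x_N(i)^\gamma$.

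We will prove that for short and long budgets with $N\le2^n$,
\begin{equation}\label{eq:main}
cBw^{4/3}\le P(n,N)\le\pr\bigl(\Bin(N,p)>\bar d-C\bigr)+CBw^{4/3}.
\end{equation}

\subsection{Proof of the upper bound in \eqref{eq:main} (The algorithm)}

Let $\varepsilon$ be as in Lemma~\ref{lem:tail}. Fix a finite grid in $[p,r]$ that contains $r$ and has small mesh $\varepsilon'$. Let $v$ be the least grid point with $v\ge\min(r,u+\varepsilon')$. For small enough $\varepsilon'$ we have $\sigma_v\ge(1-\varepsilon/2)\sigma_u$. For short budgets we also have $\kappa_v-\kappa_u\ge c/w$. By \eqref{eq:crit}, Theorem~\ref{thm:endup} applies to the $v$-game. Its constant depends only on $p$, because the grid is finite.

\begin{mdframed}
\begin{algo}\label{alg:main} (Binary search with $N$ queries.)

Make balanced queries until time $T$.

If $\cH$ holds, run Algorithm~\ref{alg:end} for the $v$-game on the state $x_T$ with the remaining $N-T$ queries, and return its output. Otherwise return any element.
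\end{algo}
\end{mdframed}

We run this algorithm on $2n$ elements, with the same parameters and with $f$ halved. If $\cH$ fails, the final volume of the target is below $1$. For every target this has probability at most $\pr(\Bin(N,p)>\bar d-C)$.

Put $m=N-T$. By Theorem~\ref{thm:endup}, the probability that $\cH$ holds and the output is wrong, averaged over the targets, is at most
\begin{equation}\label{eq:second}
CB\,\E_0\Bigl[(m+1)^{4/3}\Bigl(\sum_ix_T(i)\Bigr)^{\gamma};\ \cH\Bigr].
\end{equation}
We show that \eqref{eq:second} is at most $CBw^{4/3}$.

\emph{Short budgets.} We have $h_t(d)\ge c(1+|y|)^{-2}(1+m/w)^{-2}$. So \eqref{eq:f} gives
\[
\xi:=e^{\sigma_uy}(1+|y|)^{-2}\le C\,\omega_T(i)(1+m/w)^2 .
\]
If $y\le0$, then $e^{\sigma_vy}\le C\xi^{1-\varepsilon}$. If $y>0$, then $e^{\sigma_vy}\le C\xi^2$. As $\omega_T(i)<2$, \eqref{eq:x} yields in both cases
\[
x_T(i)\le C\,\omega_T(i)^{1-\varepsilon}(1+m/w)^4e^{-cm/w}.
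\]
The factors that depend on $m$ in \eqref{eq:second} are thus at most $Cw^{4/3}$ together. Lemma~\ref{lem:tail} bounds the rest.

\emph{Long budgets.} Here $x_T(i)=2\omega_T(i)$. Under $\pr_*$, $\ln\omega_t(\iota)$ is a random walk with drift $I(r)$, started at $-\ln(2n)$. The maximal form of Hoeffding's inequality gives $\pr_*(T_\iota\le N_*-l)\le Ce^{-cl^2/N_*}$. By \eqref{eq:star},
\[
\E_0[(m+1)^{8/3};\cH]\le\E_*[(N-T_\iota+1)^{8/3};\,T_\iota\le N]\le Cw^{8/3}.
\]
Cauchy--Schwarz and Lemma~\ref{lem:tail} now give the required bound.

\emph{From the average to every target.} For at least $n$ of the $2n$ targets, the probability that $\cH$ holds and the output is wrong is at most twice the average. Identify the $n$ real elements, in order, with $n$ such positions. Every cut of the longer array is then a cut of the real one. This gives a deterministic algorithm that meets the upper bound in \eqref{eq:main} for every target. \qed

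\subsection{Proof of the lower bound in \eqref{eq:main} (Optimality)}

If $w$ is bounded, then the budget is short and $P\ge\Psp\ge cb_N\ge cBw^{4/3}$. So assume that $w$ is large. It suffices to treat a deterministic algorithm and a uniform target. Use the weights \eqref{eq:x} with $v=r$, so that $\Gamma(1/3)=1$. We claim that, with $\pr_*$-probability at least $c$,
\begin{equation}\label{eq:good}
m:=N-T_\iota\ge cw\qquad\text{and}\qquad x_{T_\iota}(\iota)\ge c .
\end{equation}

For a long budget, $x_t=\omega_t$. By the central limit theorem, $T_\iota\le N_*-2\sqrt{N_*}$ with probability at least $c$. This proves the claim.

For a short budget,
\[
\pr_*(d_t(\iota)=d)=\pr(\Bin(t,u)=d)\,\frac{h_t(d)}{h_0(0)} .
\]
At $t=N$ this is of order $1/w$ for $\bar d-C-w\le d\le\bar d-C$. Hence $\pr_*(T_\iota\le N)\ge c$.

At any time $t=N-m$, only $O(1)$ values of $d$ have $f_t(d)\in[1,2)$. By \eqref{eq:f} they satisfy $y\ge-C$, and so $\bar d-d-um\ge cm-C$. For these $d$, Hoeffding's inequality gives $h_t(d)\le C(1+m/w)^{-2}$. Also $\pr(\Bin(t,u)=d)\le C/\sqrt N$. For $m\le N/2$ this is the local limit bound, and for $m>N/2$ it holds because $ut-d\ge cN$. Therefore
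\[
\pr_*(T_\iota=N-m)\le Cw^{-1}(1+m/w)^{-2}.
\]
It follows that $cw\le m\le Cw$ with probability at least $c$. On that event, $y\ge-C$, $\kappa_r-\kappa_u\le C/w$ and \eqref{eq:x} give $x_{T_\iota}(\iota)\ge c$. This proves the claim.

For each $j$, let $x^{(j)}$ be the state with weights $2^{-|i-j|}x_{T_j}(i)$. Since $\sum_j2^{-\gamma|i-j|}\le3$, the failure probability is at least
\begin{align*}
\frac B3\sum_j\E_0\sum_{i\ne\hat\imath}\bigl(2^{-|i-j|}x_N(i)\bigr)^\gamma
&\ge\frac B3\sum_j\E_0\bigl[V_{N-T_j}(x^{(j)});\,T_j\le N\bigr]\\
&\ge\frac B6\,\E_*\bigl[V_{N-T_\iota}(x^{(\iota)});\,T_\iota\le N\bigr].
\end{align*}
The last step uses \eqref{eq:star} and $\omega_{T_j}(j)<2$.

Fix a large constant $\beta$. With $\pr_*$-probability at least $c$, three events hold together: \eqref{eq:good}, the conclusion of Lemma~\ref{lem:near}, and the event that $\iota$ is farther than $\ln n\ge\ln\ln N$ from both ends. The neighbors of $\iota$ in $x^{(\iota)}$ then have weights at least $c\,s^{-\beta'|d|^3}$ at distance $|d|$, for a constant $\beta'$. Theorem~\ref{thm:endlow} gives $V_{N-T_\iota}(x^{(\iota)})\ge cw^{4/3}$. \qed

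\subsection{Proof of Theorem~\ref{thm:P} (The failure probability)}

At $N=\lceil\ln n/I(p)\rceil$, Proposition~\ref{prop:sp} gives $d_*=pN+O(\ln N)$, and so $\Psp=\frac12-o(1)$. The function $\Psp$ is nonincreasing in $N$. For smaller $N$, both sides of the theorem are therefore of order $1$.

Consider a short budget. If $u\le u_1$, then $w\asymp1$. The right side of \eqref{eq:main} is then at most $\Psp+Cb_N\le C\Psp$, and $P\ge\Psp$. If $u\ge u_1$, then the binomial probabilities beyond $\bar d-C$ decay geometrically. So the tail in \eqref{eq:main} is of order $b_Nw^{\rho}\le CB$. Hence $P\asymp Bw^{4/3}\asymp\Psp\,w^{\rho+7/3}$.

For a long budget, the tail in \eqref{eq:main} is at most
\[
\E_0\bigl[\lambda^N(\cL^r_N)^{1+\rho};\ \cL^r_N\le Cn\bigr]\le Cn^\rho\lambda^N .
\]
So $P\asymp n^\rho\lambda^Nw^{4/3}$. If also $N\le N_*$, then $w\asymp\sqrt N$ and $r-u=O(N^{-1/2})$. Proposition~\ref{prop:sp} then gives $\Psp\asymp n^\rho\lambda^Nw^{-1-\rho}$, so this agrees with the first formula of the theorem. \qed

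\subsection{Proof of Theorem~\ref{thm:Q} (The number of queries)}

As $\delta\le\frac13$, we have $\Qsp\ge\ln n/I(p)$. Put $N_1=\ln n/I(u_1)$.

\emph{Case 1: $N:=\Qsp\le N_1$.} Then $\delta>\delta_*$ and $|\Delta|\asymp\ln n$. We must show that $P(n,N+k)\le\delta$ for a constant $k$. A constant factor in the failure probability is not enough here, so we use the precise form of \eqref{eq:main}.

Let $u,d_*$ correspond to $N$. We have $w\asymp1$ and $d_*-pN\to\infty$. So the term $CBw^{4/3}$ in \eqref{eq:main} is absorbed by shifting the binomial tail by a constant. Apply this at $N+k$, and use Proposition~\ref{prop:sp} to track $d_*$. For fixed $k$ and large $n$ we get
\[
P(n,N+k)\le\pr\bigl(\Bin(N+k,p)>d_*+\kappa_uk-C\bigr),
\]
with $C$ independent of $k$.

The tail $\mathcal T(d)=\pr(\Bin(N,p)>d)$ is log-concave. Hence $\mathcal T(d_*+i)\le\mathcal T(d_*)e^{-\theta i}$ for all integers $i$, where $e^{-\theta}=\mathcal T(d_*+1)/\mathcal T(d_*)$. The ratio of consecutive binomial probabilities near $uN$ gives $0\le\theta\le\sigma_p-\sigma_u+o(1)$. By convexity,
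\[
\ln(q+pe^\theta)\le\theta\,\frac{pe^\theta}{q+pe^\theta}\le\theta\,(u+o(1)).
\]
We have $\mathcal T(d_*)\le\Psp(n,N)\le\delta$. Conditioning on the last $k$ trials gives
\[
P(n,N+k)\le\delta\,e^{-\theta(\kappa_uk-C)}(q+pe^\theta)^k\le\delta\,e^{-\theta((\kappa_u-u-o(1))k-C)} .
\]
Since $\kappa_u-u\ge c$, this is at most $\delta$ for a large constant $k$.

\emph{Case 2: $\Qsp>N_1$.} The lower limit on $\delta$ and Theorem~\ref{thm:P} give $Q\le2^n$. The expressions in that theorem change by a bounded factor when $N$ changes by one. So $P(n,Q)\asymp\delta$. Put $y=Q-N_*$.

If $y\ge0$, this says that $\Delta=y\ln\lambda^{-1}-\frac43\ln(y+\sqrt{N_*})+O(1)$. Hence $y+\sqrt{N_*}\asymp|\Delta|+\sqrt{\ln n}$, and the second formula follows.

If $y<0$, then $\Psp(n,Q)\,w^{\rho+7/3}\asymp\delta\asymp\Psp(n,\Qsp)$, with $w$ evaluated at $Q$. On $[N_1,N_*]$, Proposition~\ref{prop:sp} shows that $-\ln\Psp$ is within $O(1)$ of a function with derivative $\sigma_p(\kappa_u-\kappa_p)+O(\ln N/N)$. This derivative is at least $c$, so $Q-\Qsp=O(1+\ln w)$. Between $\Qsp$ and $Q$ the derivative equals $\ln\lambda^{-1}+O(1/w)$. Therefore
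\[
Q-\Qsp=\frac{(\rho+7/3)\ln w}{\ln\lambda^{-1}}+O(1).
\]
Also $-\Delta=\Theta(|y|)+O(\ln\ln n)$, so $w\asymp\ln n/(|\Delta|+\sqrt{\ln n})$. This is the first formula.

If $y$ and $\Delta$ differ in sign, then both are $O(\ln\ln n)$. In that range both formulas equal $N_*+(\Delta+\frac23\ln\ln n)/\ln\lambda^{-1}+O(1)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Theorem~\ref{thm:Q} gives $Q=\Qsp+O(1)$. At $N=\Qsp$, the Berry--Esseen theorem gives $d_*=pN+z_\delta\sqrt{pqN}+O(1)$. Proposition~\ref{prop:sp} and a Taylor expansion of $I$ at $p$ give $\sigma_p(d_*-pN)=NI(p)-\ln n+\frac12\ln N+O(1)$. Solving for $N$ proves the corollary.
\end{proof}

\appendix
\section{Delegated Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
The identity in (a) follows by conditioning on one step. The inequality holds because a bounded shift of $y$ changes $(1+|y|)^b$ by a bounded factor.

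In (b) we have $|z+Z_k|\le C|z|$ surely. This gives the upper bound for $b>0$ and the lower bound for $b<0$. The lower bound for $b>0$ holds because $Z_k$ has the sign of $z$ with probability at least $c$. The upper bound for $b<0$ follows from $\pr(|Z_k|>|z|/2)\le2e^{-c|z|}$.

The first bound in (c) is Jensen's inequality. For the second, use $\pr(Z_k=y)\le Ck^{-1/2}e^{-cy^2/k}$. This gives $\psi_k^{-4}(z)\le Ck^{-1/2}$, which suffices for $|z|\le\sqrt k$. For larger $|z|$, splitting at $|y|=|z|/2$ gives
\[
\psi_k^{-4}(z)\le C|z|^{-4}+Ck^{-1/2}e^{-cz^2/k}\le Ck^{3/2}|z|^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
By Azuma's inequality, a visit more than $Cl+t$ steps after the first visit has probability at most $Ce^{-ct}$. This proves the first claim. The second follows by optional stopping, because the overshoot is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sp}]
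Let $|d-uN|\le\sqrt N$. Since $u\le r<\frac12$,
\[
\pr(\Bin(N,\tfrac12)\le d)\asymp\pr(\Bin(N,\tfrac12)=d)=\frac{\pr(\Bin(N,u)=d)}{\cL^u_N(d)}\asymp\frac{e^{\sigma_u(d-uN)}}{n\sqrt N}.
\]
This gives the formula for $d_*$ and shows that $\pr(\Bin(N,\frac12)=d_*)\asymp1/n$. Multiplying by $\cL_N^p(d_*)$ and using $\cL_N^p(uN)=ne^{-N\KL(u\|p)}$ gives the formula for $b_N$.

The comparison of $\Psp$ with the two tails is immediate from the definition of $d_*$. The ratio of consecutive probabilities of $\Bin(N,p)$ is decreasing, and at $d_*$ it equals $e^{\sigma_u-\sigma_p}+o(1)$. This gives both comparisons with $b_N$.

Finally, $I'(u)=-\sigma_u$ implies $du/dN=I(u)/(N\sigma_u)$, so $uN$ has derivative $\kappa_u$. The last claim follows from $N\KL(u\|p)=\ln n+\sigma_p(uN-\kappa_pN)$.
\end{proof}

\end{document}
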